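\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname{res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Fractal Tube Formulas for Weierstrass Curves]{Fractal Tube Formulas for Weierstrass Curves: Minkowski Nonmeasurability, Complex Dimensions and Spectral Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
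We prove that the graph of the Weierstrass function $\sum_{n\ge0}\lambda^n\cos(2\pi b^nx)$ is not Minkowski measurable, for every integer $b\ge2$ and every $\lambda\in(1/b,1)$. More generally, when the cosine is replaced by any periodic $C^1$ function, the graph is Minkowski measurable if and only if the sum is Lipschitz. In all other cases the graph has infinitely many nonreal complex dimensions on its critical line, and they give the area of its Euclidean $t$-neighborhood up to $O(t)$. The same holds for the Takagi--Landsberg curves. For the domain below the graph, we deduce that the heat content has a nonconstant log-periodic leading coefficient, and we obtain a two-term Weyl law whose second term involves the complex dimensions and the Riemann zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to decide whether the Weierstrass curve is {\em Minkowski measurable} and whether it has {\em nonreal complex dimensions}. Let $b\ge2$ be an integer, let $\lambda\in(1/b,1)$, and let $\phi\colon\R\to\R$ be Lipschitz and $1$-periodic. We consider
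\begin{equation}\label{W}
W(x):=\sum_{n=0}^{\infty}\lambda^n\phi(b^nx),\qquad A:=\{(x,W(x)):0\le x\le1\}.
\end{equation}
The classical curve corresponds to $\phi(x)=\cos2\pi x$.

Unless $W$ is Lipschitz, $A$ has box dimension $D:=2+\log_b\lambda$, by the work of Kaplan, Mallet-Paret and Yorke \cite{KMY} and of Hu and Lau \cite{HL}. The Hausdorff dimension has the same value in the classical case \cite{BBR,Sh}, and more generally for analytic $\phi$ \cite{RS}. These results concern the exponent only. The finer question is whether the area $|A_t|$ of the $t$-neighborhood of $A$ is asymptotic to a constant multiple of $t^{2-D}$.

Lapidus, Radunovi\'c and \v Zubrini\'c \cite{LRZ1,LRZ2} study such questions through the Mellin transform of the tube function $t\mapsto|A_t|$. Its poles are the complex dimensions, a {\em fractal tube formula} expands $|A_t|$ over them, and a set with a nonreal complex dimension is called fractal. Determining the complex dimensions of the Weierstrass curve is among the open problems of \cite[Section 6.2]{LRZ1}. The closest earlier work is that of David and Lapidus \cite{DL1,DL2}. They obtain tube formulas, complex dimensions and a nonmeasurability statement for the Weierstrass {\em iterated fractal drum}. This object is the sequence of polygonal approximations of the classical curve, and its `effective' zeta functions and contents are built from neighborhoods of these polygons along a distinguished sequence of radii. To our knowledge, the question for the Euclidean neighborhoods of the curve itself has remained open.

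We answer it as follows. Let $\mathbf p:=2\pi/\log b$ and $\omega_k:=D+\I k\mathbf p$. The tube zeta function $\widetilde\zeta_A$ is meromorphic on $\{\re s>1\}$, with at most simple poles at the points $\omega_k$, and
\begin{equation}\label{intro}
|A_t|=\sum_{k\in\Z}\res(\widetilde\zeta_A,\omega_k)\,t^{2-\omega_k}+O(t)\quad\text{as }t\to0^+
\end{equation}
(Theorem \ref{tube}). Our main result, Theorem \ref{main}, states that {\em if $\phi\in C^1$ and $W$ is not Lipschitz, then infinitely many of these residues are nonzero, so that $A$ is not Minkowski measurable.} No value of $b$ or $\lambda$ is excluded.

Formula \eqref{intro} comes from a short scaling argument. The difficulty is to rule out the cancellation of all the nonreal poles. The same difficulty arises in Lapidus' conjecture \cite{La} that lattice self-similar sets are not Minkowski measurable. There it has been overcome on the line \cite{KW}, for pluriphase generators \cite{KPW}, and for particular planar families \cite{FL}. Those proofs rely on an explicit description of the tube function, which is not available here.

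We argue instead as follows. The sum in \eqref{intro} equals $P(2t)$, where $P$ is concave and $-P''$ is the distribution of the lengths of the horizontal chords of a random blow-up of $W$. A chord slightly longer than an integer sees almost the same function at both of its ends. This forces it to start near a closed set which is invariant under $x\mapsto bx$ (Lemma \ref{chord}). We show that the relevant starting points almost surely avoid this set (Proposition \ref{avoid}). Consequently $P$ is flat to second order on the right of every $b$-adic rational, and so it cannot be a finite sum of complex powers.

The oscillations also appear in the analysis of the domain $\Omega$ below the curve. Its heat content has a nonconstant log-periodic leading coefficient (Theorem \ref{heat}). Its Dirichlet eigenvalue counting function satisfies
\[
N_\Omega(\mu)=\frac{|\Omega|}{4\pi}\mu-\Big(\frac{\sqrt\mu}{\pi}\Big)^{D}H\Big(\log_b\frac{\sqrt\mu}{\pi}\Big)+o(\mu^{D/2}),
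\]
where $H$ is positive and periodic (Theorem \ref{weyl}), and is nonconstant for all but countably many $\lambda$ (Corollary \ref{rh}). These statements may be compared with the results for fractal strings in \cite{LP,LM}, for self-similar constructions in \cite{FLV,LV}, and for Jordan domains made of rooms and passages in \cite{En}.

Section \ref{prelim} contains the definitions and describes the blow-ups of $W$. Section \ref{sectube} establishes \eqref{intro}, and Section \ref{secmain} proves the main theorem. Section \ref{secex} treats the Weierstrass and Takagi--Landsberg curves, and then the spectrum and the heat content of $\Omega$.

\section{Preliminaries}\label{prelim}

We write $|\cdot|$ for Lebesgue measure and $A_t:=\{z\in\R^2:d(z,A)<t\}$. A bounded set $A\subset\R^2$ is {\em Minkowski measurable} if, for some $d$, the function $t^{d-2}|A_t|$ has a positive and finite limit as $t\to0^+$.

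\begin{definition}[\cite{LRZ1,LRZ2}]
The {\em tube zeta function} of $A$ is
\[
\widetilde\zeta_A(s):=\int_0^{1/2}t^{s-3}|A_t|\di t\qquad(\re s>2).
\]
The poles of its meromorphic continuation are the {\em complex dimensions} of $A$.
\end{definition}

From now on, $W$ and $A$ are given by \eqref{W}. Let $\Lambda$ be the Lipschitz constant of $\phi$, and put
\[
\alpha:=2-D\in(0,1),\qquad\gamma:=\frac1{\lambda b}=b^{\alpha-1},\qquad K:=\frac{\Lambda\gamma}{1-\gamma}.
\]
Thus $\lambda=b^{-\alpha}$. The function $W$ is $1$-periodic and $\alpha$-H\"older, and
\begin{equation}\label{fe}
W(x)=\phi(x)+\lambda W(bx).
\end{equation}

Let $\Z_b$ be the compact ring of $b$-adic integers $j=\sum_{m\ge0}d_m(j)b^m$, $0\le d_m(j)<b$. Under its Haar probability measure, the digits $d_m$ are independent and uniform. Let $[j]_n:=\sum_{m<n}d_m(j)b^m$ and $\theta_n(j):=[j]_n/b^n\in[0,1)$. For a $1$-periodic function $f$, the expression $f((x+j)/b^m)$ means $f((x+[j]_m)/b^m)$. Define
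\[
L_j(x):=\sum_{m=1}^\infty\lambda^{-m}\Big(\phi\Big(\frac{x+j}{b^m}\Big)-\phi\Big(\frac j{b^m}\Big)\Big),\qquad X_j:=W+L_j .
\]
The $m$-th term is $\Lambda\gamma^m$-Lipschitz, so $L_j$ is $K$-Lipschitz. The functions $X_j$ are the blow-ups of $W$, in the following sense.

\begin{lemma}\label{blow}
Let $\Phi\colon C([0,T])\to\R$ be Lipschitz for the supremum norm, and suppose that $\Phi(af+c)=a\Phi(f)$ for $a>0$ and $c\in\R$. Then
\[
\lim_{n\to\infty}\lambda^{-n}\int_0^1\Phi\big(W(y+b^{-n}\,\cdot\,)\big)\di y=\int_{\Z_b}\int_0^1\Phi\big(X_j(x+\cdot\,)\big)\di x\di j .
\]
\end{lemma}

\begin{proof}
Substitute $y=(x+j)/b^n$, with $x\in[0,1]$ and an integer $0\le j<b^n$. We have
\[
\lambda^{-n}W\Big(\frac{x+j}{b^n}\Big)=W(x)+\sum_{m=1}^n\lambda^{-m}\phi\Big(\frac{x+j}{b^m}\Big)\qquad(x\in\R).
\]
For every $j'\in\Z_b$ with $[j']_n=j$, the right-hand side differs from $X_{j'}$ by a $K\gamma^n$-Lipschitz function. The claim follows.
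\end{proof}

The derivative of $L_j$ is
\[
Y(x,j):=\sum_{m=1}^\infty\gamma^m\phi'\Big(\frac{x+j}{b^m}\Big).
\]
Up to sign, this is the slope of the strong stable direction introduced by Ledrappier \cite{Le} and used in \cite{BBR,Sh,RS}. If $Y_n$ denotes the sum of the first $n$ terms, then
\begin{equation}\label{split}
Y(x,w+b^ni)=Y_n(x,w)+\gamma^nY\Big(\frac{x+w}{b^n},i\Big)\qquad(0\le w<b^n,\ i\in\Z_b).
\end{equation}
In general these formulas hold for almost every $x$. If $\phi\in C^1$, they hold everywhere, and $Y$ is bounded and uniformly continuous on $\R\times\Z_b$.

The multiples of $1-\alpha$ return arbitrarily close to $\Z$. We can therefore fix positive integers $n_r,k_r\to\infty$ such that
\begin{equation}\label{nr}
\gamma^{n_r}b^{k_r}\to1\quad\text{and}\quad n_r-n_{r-1}\to\infty .
\end{equation}

\begin{lemma}\label{prob}
Let $\mathcal A\subseteq\Z_b$ be a Borel set. For almost every $j\in\mathcal A$:

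$(a)$ the measure of $\mathcal A_n(j):=\{i\in\Z_b:[j]_n+b^ni\in\mathcal A\}$ tends to $1$;

$(b)$ every point of $[0,1]$ is a limit point of $(\theta_{n_r}(j))_{r}$.
\end{lemma}

\begin{proof}
Part $(a)$ is the martingale convergence theorem. Up to an error $b^{n_{r-1}-n_r}$, the number $\theta_{n_r}(j)$ is determined by the digits $d_m(j)$ with $n_{r-1}\le m<n_r$. These blocks of digits are independent and uniform, so $(b)$ follows from the second Borel--Cantelli lemma.
\end{proof}

\section{The Pointwise Tube Formula}\label{sectube}

In this section we prove \eqref{intro}, assuming only that $\phi$ is Lipschitz. As in the variation method of \cite{Tr}, we compare $|A_t|$ with a mean oscillation. For $h>0$, let
\[
V_-(h):=\int_0^1\Big(W(x)-\min_{[x,x+h]}W\Big)\di x,\qquad V_+(h):=\int_0^1\Big(\max_{[x,x+h]}W-W(x)\Big)\di x .
\]
Replacing $\phi$ by $-\phi$ interchanges $V_-$ and $V_+$. For a continuous function $f$ and $h,\e>0$, put
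\begin{equation}\label{mins}
m_0:=\min_{[x,\,x+\e]}f,\qquad m_1:=\min_{[x+\e,\,x+h+\e]}f,\qquad m_2:=\min_{[x+h+\e,\,x+h+2\e]}f,
\end{equation}
and $\Delta_{h,\e}f(x):=(m_1-\max\{m_0,m_2\})_+$.

\begin{proposition}\label{P}
The limits $P_\pm(h):=\lim_{n}\lambda^{-n}V_\pm(b^{-n}h)$ exist and are concave and nondecreasing. They satisfy
\begin{equation}\label{scal}
|V_\pm(h)-P_\pm(h)|\le Kh,\qquad P_\pm(bh)=b^\alpha P_\pm(h)
\end{equation}
for all $h>0$, and
\begin{equation}\label{second}
2P_-(h+\e)-P_-(h)-P_-(h+2\e)=\int_{\Z_b}\int_0^1\Delta_{h,\e}X_j(x)\di x\di j .
\end{equation}
If $W$ is not Lipschitz, then $P_\pm>0$.
\end{proposition}

\begin{proof}
It suffices to consider $P_-$. By \eqref{fe}, $|V_-(h)-\lambda V_-(bh)|\le\Lambda h$. Hence the terms of index $n$ and $n-1$ in the defining sequence differ by at most $\Lambda\gamma^nh$. This gives locally uniform convergence and \eqref{scal}. The limit is continuous and nondecreasing, because $V_-$ is.

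With $\wedge$ denoting the minimum, we have
\[
m_1+m_0\wedge m_1\wedge m_2-m_0\wedge m_1-m_1\wedge m_2=(m_1-\max\{m_0,m_2\})_+ .
\]
Take $f=W$ and integrate over a period. This gives
\[
2V_-(h+\e)-V_-(h)-V_-(h+2\e)=\int_0^1\Delta_{h,\e}W(x)\di x .
\]
Lemma \ref{blow} now yields \eqref{second}, which implies concavity.

Suppose that $P_-(h)=0$ for some $h$. Then $P_-\equiv0$, by monotonicity and scaling. Lemma \ref{blow} with $\Phi(f)=f(0)-\min_{[0,1]}f$ shows that, for almost every $j$, we have $X_j(x+u)\ge X_j(x)$ for all $x,u\in[0,1]$. With $\Phi(f)=f(1)-f(0)$, it shows that $X_j(x+1)-X_j(x)$ has mean zero. Thus, for almost every $j$, the function $X_j$ is nondecreasing on $[0,1]$ and $X_j(1)=X_j(0)$. It is then constant on $[0,1]$, and $W=X_j-L_j$ is Lipschitz.
\end{proof}

By \eqref{scal}, $P_\pm(h)=h^\alpha G_\pm(\log_bh^{-1})$, where $G_\pm$ is $1$-periodic. By concavity $G_\pm$ is Lipschitz, so its Fourier coefficients $c_k^\pm$ are absolutely summable. We put $P:=P_-+P_+$, $G:=G_-+G_+$ and $c_k:=c_k^-+c_k^+$. Note that
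\begin{equation}\label{four}
P_\pm(h)=\sum_{k\in\Z}c_k^\pm\,h^{2-\omega_k}.
\end{equation}

\begin{theorem}[Pointwise tube formula]\label{tube}
The function $\widetilde\zeta_A$ extends meromorphically to $\{\re s>1\}$. Its poles there are simple and lie among the $\omega_k$, and $\res(\widetilde\zeta_A,\omega_k)=2^{2-\omega_k}c_k$. As $t\to0^+$,
\begin{equation}\label{tubeeq}
|A_t|=P(2t)+O(t)=\sum_{k\in\Z}\res(\widetilde\zeta_A,\omega_k)\,t^{2-\omega_k}+O(t),
\end{equation}
and the series converges absolutely.
\end{theorem}

\begin{proof}
Let $t\le x\le1-t$, and let $m$ and $M$ be the minimum and the maximum of $W$ on $[x-t,x+t]$. The vertical section of $A_t$ at $x$ contains $(m,M)$, by the intermediate value theorem, and it is contained in $[m-t,M+t]$. The other values of $x$ contribute $O(t)$. Hence $|A_t|=V_-(2t)+V_+(2t)+O(t)=P(2t)+O(t)$.

The error term contributes to $\widetilde\zeta_A$ a function holomorphic on $\{\re s>1\}$. By \eqref{scal}, the main term contributes
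\[
2^{2-s}\int_0^1h^{s-3}P(h)\di h=\frac{2^{2-s}}{1-b^{D-s}}\int_{1/b}^1h^{s-3}P(h)\di h .
\]
The last integral is entire in $s$ and equals $c_k\log b$ at $s=\omega_k$. This gives the poles and the residues, and \eqref{four} completes the proof.
\end{proof}

\section{Existence of Nonreal Complex Dimensions}\label{secmain}

This section is devoted to the proof of our main result.

\begin{theorem}[Minkowski nonmeasurability]\label{main}
Let $\phi\in C^1$, and assume that $W$ is not Lipschitz.

$(a)$ For every positive $b$-adic rational $h$,
\begin{equation}\label{flat}
P_\pm(h)-2P_\pm(h+\e)+P_\pm(h+2\e)=o(\e^2)\quad\text{as }\e\to0^+ .
\end{equation}

$(b)$ None of the functions $G_-$, $G_+$ and $G$ is of class $C^2$. In particular, each of them has infinitely many nonzero Fourier coefficients, and infinitely many of the $\omega_k$ are complex dimensions of $A$.

$(c)$ The curve $A$ is not Minkowski measurable. More precisely,
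\[
0<\liminf_{t\to0^+}\frac{|A_t|}{t^{2-D}}=2^\alpha\min G<2^\alpha\max G=\limsup_{t\to0^+}\frac{|A_t|}{t^{2-D}}<\infty .
\]
\end{theorem}

\begin{remark}
A Lipschitz graph is Minkowski measurable \cite[3.2.39]{Fe}. Hence, for $\phi\in C^1$, the curve $A$ is Minkowski measurable if and only if $W$ is Lipschitz. Otherwise it is {\em critically fractal} in the terminology of \cite{LRZ2}.
\end{remark}

\subsection{Chords of Almost Integer Length}

Fix $q\in\N$. Since $W$ is $1$-periodic, it cancels in the difference
\begin{equation}\label{S}
S_j(x):=X_j(x+q)-X_j(x)=\int_x^{x+q}Y(u,j)\di u .
\end{equation}
Thus $S_j$ is $2K$-Lipschitz, and it is $C^1$ if $\phi$ is. (This reflects the fact that $b$-adic rationals are regulating periods of $W$ in the sense of \cite{RS}.) We also introduce the set
\[
\mathcal C=\mathcal C(\phi):=\{x\in\R:W(x+u)\ge W(x)-K|u|\text{ for all }u\in\R\}.
\]

\begin{lemma}\label{C}
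The set $\mathcal C$ is closed, $\mathcal C+\Z=\mathcal C$ and $b\,\mathcal C\subseteq\mathcal C$. If $W$ is not Lipschitz, then $\mathcal C\ne\R$.
\end{lemma}

\begin{proof}
If $x\in\mathcal C$, then \eqref{fe} gives $W(bx+u)-W(bx)\ge-\gamma(K+\Lambda)|u|=-K|u|$. The other assertions are immediate.
\end{proof}

\begin{lemma}\label{chord}
Let $\phi$ be Lipschitz, let $j\in\Z_b$, and put $J_j(\e):=\e^{-2}\int_0^1\Delta_{q,\e}X_j(x)\di x$.

$(a)$ We have $J_j(\e)\le2K$ for $0<\e\le1$.

$(b)$ If $\limsup_{\e\to0^+}J_j(\e)>0$, then $S_j(x_0)=0$ for some $x_0\in\mathcal C$. If moreover $\phi\in C^1$, this point can be chosen with $S_j'(x_0)\ne0$.
\end{lemma}

\begin{proof}
Write $\Delta(x)$ for $\Delta_{q,\e}X_j(x)$, and $m_0(x),m_1(x),m_2(x)$ for the minima \eqref{mins}. Suppose that $\Delta(x)>0$ and $\Delta(x')>0$, where $\e\le x'-x\le1$. Then
\[
[x',x'+\e]\subseteq[x+\e,x+q+\e],\qquad[x+q+\e,x+q+2\e]\subseteq[x'+\e,x'+q+\e].
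\]
Hence $m_1(x)\le m_0(x')<m_1(x')\le m_2(x)<m_1(x)$, which is absurd. Therefore
\begin{equation}\label{meas}
|\{x\in[0,1]:\Delta(x)>0\}|\le\e .
\end{equation}

Let $\Delta(x)>0$. Choose $u\in[x,x+\e]$ and $v\in[x+\e,x+2\e]$ with $X_j(u)=m_0(x)$ and $X_j(v+q)=m_2(x)$. Both $u+q$ and $v$ lie in $[x+\e,x+q+\e]$, and so
\begin{equation}\label{sign}
S_j(u)\ge m_1-m_0\ge\Delta(x),\qquad S_j(v)\le m_2-m_1\le-\Delta(x).
\end{equation}
Since $0<v-u\le2\e$, we obtain $\Delta(x)\le2K\e$. Together with \eqref{meas}, this proves $(a)$.

In case $(b)$, \eqref{meas} provides $c>0$, $\e_n\to0$ and $x_n\in[0,1]$ such that $\Delta_{q,\e_n}X_j(x_n)\ge c\e_n$. We may assume that $x_n\to x_0$. By \eqref{sign}, $S_j(x_0)=0$, and the corresponding difference quotients $(S_j(v)-S_j(u))/(v-u)$ are at most $-c$. If $\phi\in C^1$, it follows that $S_j'(x_0)\le-c$.

Passing to the limit in $m_0<m_1$, we see that $X_j\ge X_j(x_0)=X_j(x_0+q)$ on $[x_0,x_0+q]$. Since $L_j$ is $K$-Lipschitz, we get for $0\le u\le1$
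\begin{gather*}
W(x_0+u)-W(x_0)\ge-Ku,\\
W(x_0-u)-W(x_0)=W(x_0+q-u)-W(x_0+q)\ge-Ku .
\end{gather*}
By periodicity, $x_0\in\mathcal C$.
\end{proof}

\subsection{Density of the Slopes Modulo One}

Until the end of this section, $\phi\in C^1$ and $W$ is not Lipschitz. The next lemma is an elementary relative of \cite[Theorem A]{RS}.

\begin{lemma}\label{nonconst}
There exist $i,i'\in\Z_b$ such that $Y(\cdot,i')-Y(\cdot,i)$ is not constant on $[0,1]$.
\end{lemma}

\begin{proof}
Assume the contrary, and let $f:=Y(\cdot,0)$. Since $Y(x+m,i)=Y(x,i+m)$ for $m\in\Z$, the function $f(x+1)-f(x)$ is constant on each interval $[m,m+1]$, hence on $\R$. As $f$ is bounded, it is $1$-periodic.

By definition, $f(bx)=\gamma\phi'(x)+\gamma f(x)$. Integration over a period gives $\int_0^1f=0$, so that $L_0$ is periodic. Integration from $0$ to $x$ gives $\phi(x)=\phi(0)+\lambda L_0(bx)-L_0(x)$. Hence $W=\phi(0)/(1-\lambda)-L_0$ is Lipschitz, a contradiction.
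\end{proof}

We now add up differences produced by separate blocks of digits. A similar device is used in \cite{FHOR} to construct weak tangents of overlapping self-similar sets.

\begin{lemma}\label{dense}
For every $a\ne0$ and $\eta>0$, there exist an integer $k\ge0$, a point $\theta\in[0,1]$ and a finite set $Z\subset\Z_b$ such that $\{ab^kY(\theta,z):z\in Z\}$ is $\eta$-dense in $\R/\Z$.
\end{lemma}

\begin{proof}
Call a finite set $E\subset\R/\Z$ {\em approximable} if for every $\eta>0$ there are $k\ge0$, $\theta\in[0,1]$ and $c\in\R$ such that each point of $E+c$ is within $\eta$ of $ab^kY(\theta,\Z_b)$ modulo $1$. The set $\{0\}$ is approximable. We claim that if $E$ is approximable and $t\in\R$, then so is $E\cup(E+t)$. Iterating this with $t=1/Q$ shows that $Q^{-1}\Z/\Z$ is approximable for every $Q\in\N$, which proves the lemma.

To prove the claim, fix $\eta$. Let $k,\theta_0,c$ be associated with $E$ and $\eta$, and put $\rho:=ab^k$. Let $i,i'$ be as in Lemma \ref{nonconst}. With the notation of \eqref{nr}, put $n:=n_r$, $m:=\lfloor n/2\rfloor$ and $\rho_r:=ab^{k+k_r}$. Then $|\rho_r|\to\infty$ and $\rho_r\gamma^n\to\rho$ as $r\to\infty$. Choose integers $w,w'\in[0,b^n)$ such that
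\[
w\equiv i,\quad w'\equiv i'\pmod{b^m},\qquad|w-\theta_0b^n|\le b^m,\quad|w'-\theta_0b^n|\le b^m .
\]
By \eqref{split}, uniformly in $\theta\in[0,1]$ and $z\in\Z_b$,
\begin{equation}\label{two}
\begin{aligned}
\rho_rY(\theta,w+b^nz)&=\rho_rY_n(\theta,w)+\rho Y(\theta_0,z)+o(1),\\
\rho_rY(\theta,w'+b^nz)&=\rho_rY_n(\theta,w')+\rho Y(\theta_0,z)+o(1).
\end{aligned}
\end{equation}
By the congruences, $Y_n(\cdot,w')-Y_n(\cdot,w)$ converges uniformly to $Y(\cdot,i')-Y(\cdot,i)$, which is not constant on $[0,1]$. For large $r$, the range of the continuous function $\rho_r(Y_n(\cdot,w')-Y_n(\cdot,w))$ on $[0,1]$ is therefore an interval of length greater than $1$. Choose $\theta$ at which this function equals $t$ modulo $1$.

Put $c':=c+\rho_rY_n(\theta,w)$. For large $r$, \eqref{two} shows that each point of $(E\cup(E+t))+c'$ is within $2\eta$ of $\rho_rY(\theta,\Z_b)$ modulo $1$. This proves the claim.
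\end{proof}

\subsection{Proof of the Main Theorem}

The remaining step is the following.

\begin{proposition}\label{avoid}
For almost every $j\in\Z_b$, there is no $x\in\mathcal C$ with $S_j(x)=0$ and $S_j'(x)\ne0$.
\end{proposition}

\begin{proof}
Let $I$ be a compact interval with rational endpoints. Let $\mathcal A$ be the set of those $j$ for which $S_j'$ has no zero in $I$ and $S_j$ has a zero in $\mathcal C\cap I$. This zero is unique, and we denote it by $x(j)$. The set $\mathcal A$ is the intersection of an open set and a closed set. It suffices to show that it is null.

Suppose not, and fix $j\in\mathcal A$ as in Lemma \ref{prob}. Write $\theta_n:=\theta_n(j)$ and $j=[j]_n+b^ni_n$. By \eqref{S}, \eqref{split} and the uniform continuity of $Y$,
\begin{align*}
S_{[j]_n+b^ni}(x)-S_j(x)&=\gamma^n\int_x^{x+q}\big(Y(\theta_n+ub^{-n},i)-Y(\theta_n+ub^{-n},i_n)\big)\di u\\
&=q\gamma^n\big(Y(\theta_n,i)-Y(\theta_n,i_n)+o(1)\big),
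\end{align*}
uniformly in $x\in I$ and $i\in\Z_b$.

For $i\in\mathcal A_n(j)$, evaluate this at $x_{n,i}:=x([j]_n+b^ni)\in\mathcal C$. The left-hand side becomes $-S_j'(\xi)(x_{n,i}-x(j))$, with $\xi$ between $x_{n,i}$ and $x(j)$. Since $|S_j'|$ is bounded away from zero on $I$, we get $x_{n,i}-x(j)=O(\gamma^n)$, and hence $S_j'(\xi)\to S_j'(x(j))$. Therefore, uniformly in $i\in\mathcal A_n(j)$,
\begin{equation}\label{zeros}
x_{n,i}=y_n+a\gamma^n\big(Y(\theta_n,i)+o(1)\big),\qquad a:=-\frac q{S_j'(x(j))},
\end{equation}
where $y_n$ does not depend on $i$.

Let $\eta>0$, and take $k$, $\theta$ and $Z$ from Lemma \ref{dense} for this value of $a$. By Lemma \ref{prob}$(b)$, we may let $r\to\infty$ along a subsequence on which $\theta_{n_r}\to\theta$. Every nonempty open subset of $\Z_b$ has positive measure. So, by Lemma \ref{prob}$(a)$, for each $z\in Z$ we can choose $z_r\in\mathcal A_{n_r}(j)$ with $z_r\to z$. Then \eqref{zeros} and \eqref{nr} give
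\[
b^{k+k_r}x_{n_r,z_r}=b^{k+k_r}y_{n_r}+ab^kY(\theta,z)+o(1)\qquad(z\in Z).
\]
The left-hand sides belong to $\mathcal C$, by Lemma \ref{C}. Hence $\mathcal C$ is $2\eta$-dense modulo $1$. Since $\eta$ is arbitrary and $\mathcal C$ is closed and periodic, $\mathcal C=\R$. This contradicts Lemma \ref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{avoid} and Lemma \ref{chord}$(b)$, $J_j(\e)\to0$ as $\e\to0^+$ for almost every $j$. By Lemma \ref{chord}$(a)$, dominated convergence applies in \eqref{second}. This gives \eqref{flat} for $P_-$ at every $h=q\in\N$. By \eqref{scal}, it extends to $h=qb^{-m}$. The same argument for $-\phi$ gives \eqref{flat} for $P_+$. This proves $(a)$, and shows that \eqref{flat} also holds for $P$.

Suppose that $G\in C^2$. Then $P\in C^2(0,\infty)$, and $P''$ vanishes on a dense set, by \eqref{flat}. So $P$ is affine. This is impossible, since $P>0$ and $P(bh)=b^\alpha P(h)$ with $0<\alpha<1$. The same reasoning applies to $G_\pm$. In view of Theorem \ref{tube}, this proves $(b)$.

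Finally, \eqref{tubeeq} reads $t^{D-2}|A_t|=2^\alpha G(\log_b(2t)^{-1})+O(t^{D-1})$. As $G$ is continuous, periodic, positive and nonconstant, $(c)$ follows.
\end{proof}

\section{Examples and Applications}\label{secex}

We first discuss two classical families of curves. We then use the Mellin transform to carry the oscillations of the tube function over to the spectrum and to the heat content.

\subsection{The Weierstrass and Takagi--Landsberg Curves}

\begin{example}({\em The Weierstrass curve}).
Let $\phi(x)=\cos(2\pi x+\vartheta)$, with $\vartheta\in\R$. The Fourier coefficient of $W$ at the frequency $b^n$ has modulus $\lambda^n/2$, and $\lambda^nb^n\to\infty$. Hence $W$ is not Lipschitz, and Theorem \ref{main} applies for all $b$, $\lambda$ and $\vartheta$.
\end{example}

\begin{example}({\em The Takagi--Landsberg curves}).\label{takagi}
Let $b=2$, $\lambda\in(1/2,1)$ and $\phi(x)=d(x,\Z)$. Then $W(0)=0$ and $W(2^{-n})\ge\lambda^{n-1}/2$, so $W$ is not Lipschitz. Although $\phi\notin C^1$, all the conclusions of Theorem \ref{main} hold. By Lemma \ref{chord} and the proof above, it suffices to show that for each $q$ and almost every $j$, the function $S_j$ has no zero in $\mathcal C(\phi)\cup\mathcal C(-\phi)$.

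We first check that both sets are countable. Let $x$ not be a dyadic rational, and let $I_n$ be the dyadic interval of length $2^{-n}$ containing $x$. Put $e_n:=\phi'(2^nx)\in\{-1,1\}$. On $I_n$, the function $W-\lambda^nW(2^n\,\cdot\,)$ is affine, with slope $\sigma_n:=\sum_{m<n}\gamma^{-m}e_m$.

Suppose that $x\in\mathcal C(\phi)$. Compare $x$ with an endpoint of $I_n$ at which this affine function is smallest. We get $\lambda^nW(2^nx)\le K2^{-n}$, so that $d(2^nx,\Z)\le K\gamma^n\to0$. This is impossible for nondyadic $x$.

Suppose that $x\in\mathcal C(-\phi)$, and let $x^*$ be its mirror image in $I_n$. Since $W$ is even, $\sigma_n(x^*-x)=W(x^*)-W(x)\le K|x^*-x|$. The sign of $x^*-x$ is $e_n$. Thus the bounded sequence $s_n:=\gamma^n\sigma_n$ satisfies
\[
e_ns_n\le K\gamma^n,\qquad e_ns_{n+1}=\gamma(1+e_ns_n).
\]
Hence $|s_{n+1}|\le\gamma\max\{|s_n|,1+K\gamma^n\}$, which gives $\limsup|s_n|\le\gamma$. It follows that $\liminf e_ns_{n+1}>0$. As $e_{n+1}s_{n+1}\le K\gamma^{n+1}$, we have $e_{n+1}=-e_n$ for large $n$. So the binary digits of $x$ eventually alternate, and $x$ is rational.

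It remains to show that $\mathcal A:=\{j:S_j(x)=0\}$ is null for each fixed $x$. For $\theta\in(0,1)$ we have $Y(\theta,i)=\sum_{m\ge1}(-1)^{d_{m-1}(i)}\gamma^m$. Let $n$ be large and $\theta_n(j)\in[1/4,3/4]$. By \eqref{S} and \eqref{split}, changing the digit $d_0(i)$ changes $S_{[j]_n+2^ni}(x)$ by $\pm2q\gamma^{n+1}$. So $\mathcal A_n(j)$ has measure at most $1/2$. By Lemma \ref{prob}, $\mathcal A$ is null.
\end{example}

\subsection{The Spectrum of the Weierstrass Drum}

Let $\phi$ be Lipschitz and $W$ not Lipschitz. Adding a constant to $\phi$, we assume that $W\ge1$, and we put
\[
\Omega:=\{(x,y):0<x<1,\ 0<y<W(x)\}.
\]
For a bounded open set $U$, let $N_U(\mu)$ be the number of eigenvalues of the Dirichlet Laplacian on $U$ not exceeding $\mu$. We write $\zeta$ for the Riemann zeta function.

\begin{theorem}[Two-term Weyl law]\label{weyl}
Let $\delta:=\pi/\sqrt\mu$. As $\mu\to\infty$,
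\[
N_\Omega(\mu)=\frac{|\Omega|}{4\pi}\mu-\delta^{-D}H(\log_b\delta^{-1})+o(\delta^{-D}),
\]
where $H$ is continuous, positive and $1$-periodic, with Fourier coefficients
\begin{equation}\label{Hk}
\widehat H(k)=-\zeta(\omega_k-1)\,(2-\omega_k)\,\frac{\sqrt\pi\,\Gamma\big(\frac{\omega_k+1}2\big)}{2\,\Gamma\big(\frac{\omega_k+2}2\big)}\;c_k^- .
\end{equation}
\end{theorem}

The proof reduces the problem to the horizontal sections of $\Omega$, as is done for horn-shaped regions in \cite{BL}. These sections are fractal strings, and $\zeta$ enters as it does in \cite{LP,LM}.

The {\em chords} of $U$ at height $y$ are the components of $\{x:(x,y)\in U\}$. Define a measure $\nu_U$ on $(0,\infty)$ by $\int f\di\nu_U:=\int\sum_Jf(|J|)\di y$, where $J$ runs over the chords at height $y$. Then $\int\ell\di\nu_U(\ell)=|U|$ and
\begin{equation}\label{Q}
Q_U(h):=\int\min\{\ell,h\}\di\nu_U(\ell)=|\{(x,y)\in U:[x,x+h]\times\{y\}\not\subset U\}|.
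\end{equation}
In particular, $Q_\Omega(h)=V_-(h)+O(h)$ as $h\to0^+$, and $Q_\Omega(h)\le Ch^\alpha$ for all $h>0$. Put
\[
\sigma(u):=\sum_{1\le m\le u}\sqrt{1-m^2/u^2}=\int_0^1\big\lfloor u\sqrt{1-v^2}\big\rfloor\di v,\qquad\psi(u):=\frac{\pi u}4-\sigma(u).
\]
Then $\sigma$ is nondecreasing and superadditive, $\psi$ is continuous, and $0<\psi(u)\le\min\{u,1\}$. Finally, let
\begin{equation}\label{F}
F(U):=\frac1\delta\int\sigma(\ell/\delta)\di\nu_U(\ell)=\frac{|U|}{4\pi}\mu-\frac1\delta\int\psi(\ell/\delta)\di\nu_U(\ell).
\end{equation}
By the properties of $\sigma$, the quantity $F(U)$ increases with $U$.

\begin{lemma}\label{brack}
We have $N_\Omega(\mu)=F(\Omega)+o(\delta^{-D})$.
\end{lemma}

\begin{proof}
Let $M:=\delta^{-(1-\alpha)/2}$, and let $\eta$ be a power of $2$ within a factor $2$ of $\delta M^{-(1-\alpha)/2}$. Choose step functions $f^-\le W\le f^+$ on $[0,1]$, with jump points and values in $\eta\Z$, such that $f^+-f^-\le C\eta^\alpha$. Let $U^-\subseteq\Omega\subseteq U^+$ be the open regions between the horizontal axis and their graphs. The part of $U^+$ above height $C\eta^\alpha$ lies in a vertical translate of $U^-$. Hence $F(U^+)-F(U^-)\le C\eta^\alpha\delta^{-2}=o(\delta^{-D})$. By domain monotonicity, it suffices to prove the lemma with $U:=U^\pm$ in place of $\Omega$.

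Up to a null set, $U$ is a disjoint union of bars $J\times(m\eta,(m+1)\eta)$, where $J$ is a chord. Call a bar {\em short} if $|J|\le M\delta$, and {\em long} otherwise.

The sections of $U$ decrease with the height. So the short bars with a given base $J$ form a single rectangle $R$, whose vertical sides lie in $\partial U$. Any two bases are nested or disjoint, so there are at most $2/\eta$ such rectangles. Impose Dirichlet conditions on the vertical sides of $R$, and either Dirichlet or Neumann conditions on both horizontal sides. By separation of variables, the counting function differs from $F(R)$ by at most $|J|/\delta\le M$. The total error is
\[
O(M/\eta)=O(\delta^{-1}M^{3/2})=o(\delta^{-D}).
\]

The long bars fill the region $B$ below a positive step function. By \eqref{Q} and the H\"older continuity of $W$, we have $Q_U(M\delta)\le C(M\delta)^\alpha$. Therefore
\[
\nu_U((M\delta,\infty))\le C\Pi,\qquad\Pi:=(M\delta)^{\alpha-1}\ge1 .
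\]
So $\partial B$ is a closed curve of length $O(\Pi)$, and $F(B)=|B|\mu/(4\pi)+O(\Pi/\delta)$ by \eqref{F}. Decompose $\overline B$ into maximal dyadic squares; their sides $r$ lie in $[\eta,1]$. The dyadic parent of each square meets $\partial B$, so $O(\Pi/r)$ of the squares have side $r$. With Dirichlet or Neumann conditions, such a square has counting function $r^2\mu/(4\pi)+O(1+r/\delta)$. The total error is
\[
O\Big(\frac\Pi\eta+\frac\Pi\delta\log\frac1\eta\Big)=\delta^{-D}\,O\Big(M^{-(1-\alpha)/2}+M^{-(1-\alpha)}\log\frac1\eta\Big)=o(\delta^{-D}).
\]
Since $F(U)=F(B)+\sum_RF(R)$, Dirichlet--Neumann bracketing completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Define $\nu_n$ by $\int f\di\nu_n:=\gamma^n\int f(b^n\ell)\di\nu_\Omega(\ell)$. Then
\[
\int\min\{\ell,h\}\di\nu_n(\ell)=\lambda^{-n}Q_\Omega(b^{-n}h).
\]
This is at most $Ch^\alpha$, and it tends to $P_-(h)$. Every continuous piecewise linear function with compact support in $(0,\infty)$ is a linear combination of the functions $\min\{\cdot,h\}$. Hence $\nu_n$ converges vaguely to a measure $\nu$, which satisfies
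\begin{equation}\label{nuscal}
\int f\di\nu=\gamma\int f(b\ell)\di\nu(\ell).
\end{equation}
The uniform bound gives $\int_{(0,h]}\ell\di\nu_n\le Ch^\alpha$ and $\nu_n([h,\infty))\le Ch^{\alpha-1}$. So if $f$ is continuous and $|f(u)|\le\min\{u,1\}$, then $\int f(\ell/\tau)\di\nu_n\to\int f(\ell/\tau)\di\nu$, uniformly in $\tau\in[1,b]$. For such $f$, put
\[
H_f(\log_b\tau^{-1}):=\tau^{1-\alpha}\int f(\ell/\tau)\di\nu(\ell).
\]
This function is continuous, and it is $1$-periodic by \eqref{nuscal}. For $f(u)=\min\{u,1\}$ it equals $G_-$; in particular, $\nu\ne0$. Write $\delta=b^{-n}\tau$ with $\tau\in[1,b]$. Then Lemma \ref{brack} and \eqref{F} give the asymptotic formula, with $H:=H_\psi>0$.

Let $z:=\omega_k-1$, so that $0<\re z<1$ and $b^{-z}=\gamma$. Unfolding by means of \eqref{nuscal}, we find
\begin{align*}
\widehat{H_f}(k)&=\frac1{\log b}\int_1^b\tau^{z-1}\int f(\ell/\tau)\di\nu(\ell)\di\tau\\
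&=\frac1{\log b}\int_{[1,b)}\ell^z\di\nu(\ell)\cdot\int_0^\infty f(u)u^{-z-1}\di u .
\end{align*}
For $f(u)=\min\{u,1\}$, the last integral is $1/(z(1-z))$. For $f=\psi$, we use the identity $\int_0^\infty(u-\lfloor u\rfloor)u^{-z-1}\di u=-\zeta(z)/z$ from \cite[Section 2.1]{Ti}. The last integral is then
\[
-\frac{\zeta(z)}z\int_0^1(1-v^2)^{z/2}\di v=-\frac{\zeta(z)}z\cdot\frac{\sqrt\pi\,\Gamma\big(\frac{z+2}2\big)}{2\,\Gamma\big(\frac{z+3}2\big)} .
\]
Comparing the two cases, we obtain \eqref{Hk}.
\end{proof}

\begin{corollary}\label{rh}
Let $W$ be as in Theorem \ref{main} or Example \ref{takagi}. Then $H$ is nonconstant, unless $\zeta$ has infinitely many zeros in $D-1+\I\mathbf p\Z$. In particular, $H$ is nonconstant for all $\lambda$ outside a countable set depending only on $b$. Under the Riemann hypothesis, it is nonconstant whenever $D\ne3/2$.
\end{corollary}

\begin{proof}
Infinitely many $c_k^-$ are nonzero, and the only other factor in \eqref{Hk} which can vanish is $\zeta(\omega_k-1)$. The real parts of the zeros of $\zeta$ form a countable set.
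\end{proof}

\subsection{The Heat Content}

For the heat content there are no exceptional parameters. Let $E(t):=\int_\Omega u(z,t)\di z$, where $u(z,t)$ is the probability that a standard Brownian motion started at $z$ leaves $\Omega$ by time $t$. Thus $\partial_tu=\frac12\Delta u$, with initial value $0$ and boundary value $1$.

Let $R$ be the length of the range of a standard linear Brownian motion on $[0,1]$. Its moments are given by
\begin{equation}\label{range}
\mathbb E[R^s]=\frac4{\sqrt\pi}\,2^{s/2}\,\Gamma\Big(\frac{s+1}2\Big)(1-2^{2-s})\,\zeta(s-1).
\end{equation}
See \cite{Pa} for real $s\ge1$; the formula extends to $\re s>0$ by analytic continuation.

\begin{theorem}[Oscillations of the heat content]\label{heat}
Let $W$ be as in Theorem \ref{main} or Example \ref{takagi}. As $t\to0^+$,
\[
E(t)=\sum_{k\in\Z}c_k^-\,\mathbb E[R^{2-\omega_k}]\,t^{(2-\omega_k)/2}+O(\sqrt t\,),
\]
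and infinitely many of the coefficients are nonzero. In particular, $t^{(D-2)/2}E(t)$ has no limit.
\end{theorem}

\begin{proof}
Paths which reach one of the lines $x=0$, $x=1$ or $y=0$ by time $t$ contribute $O(\sqrt t\,)$. We may therefore replace exit from $\Omega$ by exit from $\{y<W(x)\}$.

Let $(\beta,\beta')$ be a Brownian motion started at the origin. Its translate by $(x,y)\in\Omega$ leaves this set by time $t$ if and only if $y\ge\min_{s\le t}(W(x+\beta_s)-\beta_s')$. The measure of the set of such $y\in(0,W(x))$ differs from $W(x)-\min_{s\le t}W(x+\beta_s)$ by at most $\max_{s\le t}|\beta_s'|$. We integrate over $x$, take expectations and use \eqref{scal}. This gives
\[
E(t)=\mathbb E[V_-(\sqrt t\,R)]+O(\sqrt t\,)=\mathbb E[P_-(\sqrt t\,R)]+O(\sqrt t\,).
\]
The expansion now follows from \eqref{four}. Since $\zeta$ has no zeros with real part in $(-1,0)$, the function \eqref{range} does not vanish for $0<\re s<1$. We conclude by Theorem \ref{main}$(b)$.
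\end{proof}

\begin{remark}
We have not decided whether $H$ is nonconstant for the exceptional parameters of Corollary \ref{rh}. Nor have we treated noninteger bases $b$, for which the cancellation in \eqref{S} is lost, or the continuation of $\widetilde\zeta_A$ to $\{\re s\le1\}$.
\end{remark}

\end{document}
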